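\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Relations between birational involutions]{Relations between
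birational involutions of nodal quartic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The group of birational selfmaps of a factorial nodal quartic threefold is
known to be generated by automorphisms and by involutions attached to the nodes
and to lines through them. C.\,Shramov showed that, apart from the trivial
ones, the defining relations come from triples of reflections of an elliptic
curve. We give a short proof of his theorem, with no generality assumptions.
The analysis of configurations of $(-2)$-curves in the original proof is
replaced by one inequality: two components of a plane section of the quartic
keep at least half of their B\'ezout number on a general hyperplane section
through the plane.
\end{abstract}

\maketitle

\section{Introduction}

Once a Fano variety is known to be birationally rigid, the natural next problem
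is to present its group of birational selfmaps by generators and relations. The
model answer is Manin's theorem on smooth minimal cubic surfaces
(see~\cite[Chapter~V]{Manin}). There the generators are automorphisms and
Geiser and Bertini involutions, and the only interesting relations say that a
product of three reflections of an elliptic curve is a reflection.

A smooth quartic threefold has no non-regular birational selfmaps
(see~\cite{IM}). For a general quartic with one node the group is, up to
automorphisms, a free product of $25$ groups of order two
(see~\cite{Pukhlikov}, and~\cite{Pukhlikov-rank3} for a double point of
rank~$3$). Now let $X\subset\PP^4$ be an arbitrary factorial nodal quartic
over~$\CC$.

\begin{definition}
A \emph{center} is either a node of $X$ or a line on $X$ that contains exactly
one or two nodes. A \emph{collinear triple} is a set of three centers contained
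in one line. Thus it consists either of three collinear nodes, or of a line
with exactly two nodes together with these nodes.
\end{definition}

Every center $Z$ carries a birational involution $\tau_Z$ (see
section~\ref{section:generators}).

\begin{theorem}[{see~\cite{Mella}, and~\cite[\S 7]{Shramov} for a supplement}]
\label{theorem:Mella}
The quartic $X$ is birationally rigid, and $\Aut(X)$ together with the
involutions $\tau_Z$ generates $\Bir(X)$.
\end{theorem}

The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[{Shramov, see~\cite[\S 1]{Shramov}}]
\label{theorem:relations}
Every relation between the generators in Theorem~\ref{theorem:Mella} is a
consequence of the multiplication table of $\Aut(X)$ and of the relations
\begin{gather*}
\tau_Z^2=\id,\\
w\tau_Zw^{-1}=\tau_{w(Z)}\quad\text{for } w\in\Aut(X),\\
(\tau_{Z_1}\tau_{Z_2}\tau_{Z_3})^2=\id
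\quad\text{for collinear triples } Z_1,Z_2,Z_3.
\end{gather*}
\end{theorem}

\begin{remark}\label{remark:convention}
On special quartics some of the $\tau_Z$ are regular. Such a $\tau_Z$ is read
in Theorem~\ref{theorem:relations} as the element of $\Aut(X)$ that it is, and
not as a new generator. This convention, implicit in~\cite{Shramov}, is
necessary, since each displayed relation contains an even number of
letters~$\tau$.
\end{remark}

The only earlier proof known to us is that of~\cite{Shramov}. Its core is the
exclusion of three coplanar configurations of non-canonical centers: three
nodes, two lines, and a line with a node outside it. For this one resolves a
general hyperplane section $S$ through the plane, goes through about twenty
types of plane sections, and finds in each case finite or affine Dynkin
diagrams that contain the relevant $(-2)$-curves. The proof also needs five
computations of the action of the involutions on Picard groups, and a study of
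Eckardt points and lines. We simplify it in four ways.
\begin{itemize}
\item Distinct components $C$ and $C'$ of any plane section satisfy
$C\cdot C'\ge\frac12\deg C\deg C'$ on $S$. This replaces the list of plane
sections and the Dynkin diagrams.
\item A center that is a multiple line of the plane section can be exchanged
for a singular point of $S$ on this line. So non-reduced sections need no
computations of their own.
\item All that is needed about the action of the involutions follows from the
divisor of one rational function, in the same way for all kinds of centers.
\item Only pairs of centers have to be excluded, so the case of three nodes
disappears.
\end{itemize}

The framework of the argument is not new. Lowering the maximal degree along a
relation is the method of~\cite[Chapter~V, \S 7]{Manin} and~\cite[3.2.4]{IP},
and the statement about pairs of centers that it requires here
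(Proposition~\ref{proposition:pairs}) is due to~\cite[\S 8]{Shramov}. Coplanar
lines on a quartic with one node are treated by the plane section lemma
of~\cite{Pukhlikov}. The closest predecessor of our inequality is the estimate
$C\cdot C'\ge\deg C'$ for $\deg C\ge2$, which Mella uses on the same surface
$S$ to exclude plane curves as maximal centers
(see~\cite[\S 2, Step~3]{Mella}). Relations for weighted Fano hypersurfaces are
found in~\cite{CP-weighted}, and the general theory of relations between
Sarkisov links is developed in~\cite{Kaloghiros} and~\cite{BLZ}. Our proof
relies on none of these results, nor on Theorem~\ref{theorem:Mella}. Beyond
basic algebraic geometry it uses only the two textbook facts stated in
section~\ref{section:notation}.

Here is the plan of the paper. Section~\ref{section:notation} fixes the
notation, and section~\ref{section:auxiliary} deals with lines and plane
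sections of $X$. The involutions are constructed in
section~\ref{section:generators}, their action is found in
section~\ref{section:action}, and section~\ref{section:regularization} gives a
sufficient condition for them to be non-regular. Pairs of centers are studied
in section~\ref{section:pairs}. Theorem~\ref{theorem:relations} is deduced in
section~\ref{section:reduction}.

\section{Notation and conventions}
\label{section:notation}

We work over $\CC$. The only singularities of the quartic $X$ are ordinary
double points (\emph{nodes}), and all Weil divisors on $X$ are Cartier. Let
$H\sim-K_X$ be a hyperplane section. By the Lefschetz theorem every divisor $D$
on $X$ is linearly equivalent to $\mu(D)H$ for an integer $\mu(D)$, the
\emph{degree} of $D$. In particular, $X$ contains no planes, its hyperplane
sections are prime divisors, and its automorphisms are linear. Linear spans are
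denoted by $\ang{\ldots}$.

We identify prime divisors on birational models of $X$ with valuations of
$\CC(X)$, so that $\Bir(X)$ acts on them. If $Z$ is a node or a line, $E_Z$ is
the exceptional divisor of the blow-up of $Z$ that dominates $Z$. For an
effective divisor $D$ put
$$\nu_Z(D)=\ord_{E_Z}D,\qquad e_Z(D)=\nu_Z(D)-\mu(D).$$
For any point $p\in X$ let $\nu_p(D)$ be the largest $n$ such that the local
equation of $D$ lies in $\mathfrak m_p^n$. At a node this agrees with the
previous definition, and at a smooth point $p$ of $X$ on a line $L$ one has
$\nu_p(D)\ge\nu_L(D)$. If no component of a curve $C\subset X$ lies in $D$,
then
\begin{equation}\label{eq:Bezout}
\mu(D)\deg C\ge\sum\nolimits_p\nu_p(D)\mult_pC.
\end{equation}

A linear system $\M$ is \emph{mobile} if it has no fixed components. Its
numbers $\mu$, $\nu_Z$ and $e_Z$ are those of a general member. Its strict
transform under $g\in\Bir(X)$ is written $g\M$. The map $g$ is regular if and
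only if $g|H|$ has degree~$1$.

We will use the following standard facts.

\smallskip
(A) Let $Y$ be a projective variety with terminal singularities, and
$\psi\colon Y\to\PP^n$ a morphism such that $K_Y$ is $\psi$-nef. Then a
birational selfmap $\tau$ of $Y$ with $\psi\tau=\psi$ is an isomorphism in
codimension one (see~\cite[\S 3.8]{KM}).

\smallskip
(B) An isolated singularity of a surface in $\CC^3$ whose projectivized tangent
cone is a reduced conic is Du Val of type $A_n$ (see~\cite[\S 4.2]{KM}). Its
blow-up has Du Val singularities, is smooth at the smooth points of the
exceptional conic, and is dominated by the minimal resolution. The components
of the conic become the ends of the chain of $n$ exceptional $(-2)$-curves.

\smallskip
In the setting of (B), suppose that the strict transform of a curve meets only
one end of the chain, with intersection number $m$. Then the coefficients of
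the chain in the pull-back of this curve are $\frac{m}{n+1},\frac{2m}{n+1},
\ldots,\frac{nm}{n+1}$, the last of them belonging to that end.

\section{Auxiliary statements}
\label{section:auxiliary}

\begin{lemma}\label{lemma:line}
Let $L=\{x_1=x_2=x_3=0\}$ be a line on $X$ containing exactly $k$ nodes. Write
the equation of $X$ as $\sum x_iG_i=0$, and put $g_i=G_i|_L$. Then the fixed
part of the linear system on $L$ spanned by the cubic forms $g_i$ is the
reduced sum of the $k$ nodes. In particular, $k\le3$. If $k\le2$, then the
$g_i$ span a space of dimension at least two, so that the tangent hyperplane
$T_pX=\{\sum g_i(p)x_i=0\}$ varies with $p\in L$.
\end{lemma}
\begin{proof}
The common zeros of the $g_i$ are the singular points of $X$ on $L$. At a
common multiple zero the quadratic part of the equation would depend on
$x_1,x_2,x_3$ only, which is impossible at a node.
\end{proof}

In the next two lemmas $\Pi\subset\PP^4$ is an arbitrary plane, $B=X\cap\Pi$ is
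the corresponding quartic curve, possibly non-reduced, and $S$ is a general
hyperplane section of $X$ containing $B$. For a singular point $p\in\Pi$ of $S$
let $Q_p$ be the projectivized tangent cone of $S$, and $\ell_p$ the line of
directions at $p$ that lie in $\Pi$.

\begin{lemma}[{cf.~\cite[\S 4]{Shramov}}]\label{lemma:section}
The surface $S$ has only singularities of type $A_n$, and they lie on $\Pi$.
Moreover,
\begin{enumerate}
\item at each singular point $p$ the curve $Q_p$ is either a smooth conic or a
pair of distinct lines $\ell_p+\ell_p'$, where $\ell_p'$ contains no tangent
direction of $B$;
\item if a line $L$ is a center and a multiple component of $B$, then $S$ is
singular at some point of $L$ that is smooth on $X$ and lies on no other
component of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Bertini's theorem $S$ is smooth outside $\Pi$. Let $p\in\Pi$ be a singular
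point of $S$. If $p$ is a node of $X$, then $Q_p$ is the section of a smooth
quadric surface by a general plane through $\ell_p$. It is smooth unless
$\ell_p$ lies on the quadric, and in that case $\ell_p'$ is a general line of
the other ruling.

Suppose that $X$ is smooth at $p$. Then $\ang{S}=T_pX$, and $B$ is singular at
$p$. As $S$ is general, $p$ avoids any prescribed finite set. So $p$ is a
smooth point of $B_{\mathrm{red}}$ on a component $C$ of multiplicity $d\ge2$.
Write
$$\Pi=\{t=t'=0\},\qquad X=\{f+tG+t'G'=0\},\qquad \ang{S}=\{t'=\lambda t\},$$
where $f$ is the equation of $B$. The point $p$ lies in a general fiber of the
map $\gamma=(G:G')\colon C\dashrightarrow\PP^1$, which sends a point to the
tangent hyperplane of $X$ at this point. Hence $v=G+\lambda G'$ has a simple
zero on $C$ at $p$. Writing $f=u^d$ near $p$, we get analytic coordinates
$t,u,v$ on $\ang{S}$ in which
$$S=\{u^d+tv=0\},\qquad C=\{t=u=0\}.$$
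Thus all singularities of $S$ are isolated and satisfy (1), and by (B) they are
of type $A_n$. In the setting of (2) the map $\gamma$ on $C=L$ is non-constant
by Lemma~\ref{lemma:line}, and any point of its general fiber is as required.
\end{proof}

The following inequality is our main tool.

\begin{lemma}\label{lemma:half}
Any two distinct irreducible components $C$ and $C'$ of $B$ satisfy
$$C\cdot C'\ge\tfrac12\deg C\deg C'$$
on the surface $S$.
\end{lemma}
\begin{proof}
For a singular point $p$ of $S$, of type $A_{n_p}$, put $m_p=\mult_pC$ and
$m_p'=\mult_pC'$. Blow up all these points in $\ang{S}$, and mark strict
transforms with a tilde. By Lemma~\ref{lemma:section}(1) the curves $\wt C$ and
$\wt C'$ can meet $Q_p$ only at its smooth points, all on one and the same
component. In particular, both $\wt S$ and $\wt\Pi$ are smooth along these
curves. On either surface $\wt C\cdot\wt C'$ is the length of the scheme
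$\wt C\cap\wt C'$, and on $\wt\Pi$ we find
$$\wt C\cdot\wt C'+\sum m_pm_p'=\deg C\deg C'.$$
On the other hand, on $S$ we have by (B)
$$C\cdot C'=\wt C\cdot\wt C'+\sum\frac{n_p}{n_p+1}\,m_pm_p'.$$
It remains to note that $\wt C\cdot\wt C'\ge0$ and
$\frac{n_p}{n_p+1}\ge\frac12$.
\end{proof}

It will be combined with a version of Zariski's lemma (compare the choice of a
``most favorable'' component in~\cite[\S 2]{Mella}).

\begin{lemma}\label{lemma:Zariski}
On a projective surface with Du Val singularities let $R=\sum r_iC_i$, $r_i>0$,
be a $\QQ$-divisor with connected support such that $R\cdot C_i\le0$ for every
component $C_i$. Let $\Gamma$ be an effective divisor numerically equivalent to
a linear combination of the $C_i$. Then every component of $\Gamma$ that meets
$R$ is one of the $C_i$.
\end{lemma}
\begin{proof}
Remove all the $C_i$ from $\Gamma$, and suppose that the remaining divisor $N$
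meets $R$. Write $N\equiv\sum x_iC_i$ and put $\lambda=\max x_i/r_i$. Then
$\lambda>0$, since $N$ is effective and non-zero. We have
$N+\Delta\equiv\lambda R$, where $\Delta=\sum(\lambda r_i-x_i)C_i$ is effective
and omits some component of $R$. If $\Delta\ne0$, use connectedness to choose
$C_i\not\subset\Delta$ that meets $\Delta$. If $\Delta=0$, choose $C_i$ that
meets $N$. In both cases $0<(N+\Delta)\cdot C_i=\lambda R\cdot C_i\le0$, which
is absurd.
\end{proof}

\section{Generators and relations}
\label{section:generators}

The constructions of this section are classical, and our generators are the
same as in~\cite[\S 5]{Shramov}.

Let $Z$ be a node or a line on $X$. Let $\sigma\colon Y_Z\to X$ be the blow-up
of the nodes contained in $Z$, followed in the case of a line by the blow-up of
its strict transform. The only singularities of $Y_Z$ are nodes. The projection
from $Z$ becomes a morphism $\psi$ from $Y_Z$ to $\PP^3$ or $\PP^2$, and
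\begin{equation}\label{eq:K}
\psi^*\mathcal O(1)\sim\sigma^*H-\sum E\sim-K_{Y_Z},
\end{equation}
where the sum runs over all prime exceptional divisors of $\sigma$.

\begin{example}
If $Z=P$ is a node, then $\psi$ has degree two, and $\tau_P$ is its covering
involution.
\end{example}

Now let $Z=L$ be a line with $k$ nodes. A plane through $L$ cuts out $L+C$ on
$X$, where $C$ is a cubic. In the notation of Lemma~\ref{lemma:line}, the plane
corresponds to a point $(a_1:a_2:a_3)\in\PP^2$, and $C\cap L$ is given by
$\sum a_ig_i=0$. Call $C$ \emph{good} if $L\not\subset C$ and the plane lies in
the tangent cone of none of the nodes on $L$. A good cubic has multiplicity one
at each node $P\in L$, and its strict transform $\wt C$ is contracted by
$\psi$. So by~\eqref{eq:K}
\begin{equation}\label{eq:cubic}
E_P\cdot\wt C=1,\qquad E_L\cdot\wt C=3-k.
\end{equation}
A general $C$ is good and meets $L$ in three distinct points by
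Lemma~\ref{lemma:line}. It is isomorphic to a general fiber of $\psi$, and so
it is smooth. We give it the group law with a flex as the origin.

\begin{example}
If $k=1$ and $P$ is the node on $L$, then $\tau_L$ acts on a general $C$ by
$x\mapsto 2P-x$. It preserves $E_P$.
\end{example}

\begin{example}\label{example:triple}
Let $k\ge2$, and let $Z_1,Z_2,Z_3$ be the collinear triple contained in $L$.
By~\eqref{eq:cubic} the divisors $E_i=E_{Z_i}$ are rational sections of $\psi$.
They cut out the three points $p_1,p_2,p_3$ of $C\cap L$, so that
$p_1+p_2+p_3=0$. The involution $\tau_i=\tau_{Z_i}$ acts on $C$ by
$$x\mapsto-p_i-x.$$
For a node this is clear, and for $Z_i=L$ it is the definition of $\tau_L$.
Thus $\tau_i$ interchanges the two sections other than $E_i$. The product
$\tau_1\tau_2\tau_3$ has the form $x\mapsto a-x$, whence
$$(\tau_1\tau_2\tau_3)^2=\id.$$
Modulo $\tau_i^2=\id$ this relation does not depend on the order of the triple,
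because a permutation replaces it by a conjugate of itself or of its inverse.
\end{example}

The remaining relations in Theorem~\ref{theorem:relations} are evident from the
constructions.

\section{Action of the involutions}
\label{section:action}

Let $Z$ be a center and $\tau=\tau_Z$. Fix a hyperplane section $H$ with
$\nu_Z(H)=1$. For an effective divisor $D$ on $X$ let $\varphi_D$ be a rational
function with divisor $D-\mu(D)H$, so that
$$e_Z(D)=\ord_{E_Z}\varphi_D.$$
We write $\tau_*D$ for the strict transform of $D$, in which the components
contracted by $\tau$ are omitted.

\begin{lemma}\label{lemma:action}
Suppose that $\tau$ is not regular. Then $T=\tau(E_Z)$ is a prime divisor on
$X$, and for every effective divisor $D$
\begin{gather}
\mu(\tau_*D)=\mu(D)-\mu(T)\,e_Z(D),\label{eq:degree}\\
\tau^*\varphi_D=\mathrm{const}\cdot\varphi_{\tau_*D}\cdot\varphi_T^{\,e_Z(D)}.
\label{eq:function}
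\end{gather}
\end{lemma}
\begin{proof}
By~\eqref{eq:K} and (A) the involution $\tau$ permutes the prime divisors of
$Y_Z$ (cf.~\cite[\S 4.2]{CP-rigid}). If $Z$ is a line, it permutes the divisors
$E_P$, $P\in Z$, among themselves. So in all cases $\tau$ permutes the set that
consists of $E_Z$ and of the prime divisors on $X$. It preserves $H$, whose
strict transform on $Y_Z$ is the pull-back of a hyperplane under $\psi$.

The part of the divisor of $\varphi_D$ supported on this set is
$D-\mu(D)H+e_Z(D)E_Z$. If $\tau(E_Z)=E_Z$, then the divisor of
$\tau^*\varphi_D$ on $X$ is $\tau_*D-\mu(D)H$, so $\tau$ preserves degrees and
is regular. Hence $T$ is a divisor on $X$, and the divisor of $\tau^*\varphi_D$
on $X$ is
$$\tau_*D-\mu(D)H+e_Z(D)T.$$
Both formulas follow.
\end{proof}

\begin{corollary}\label{corollary:degree}
If $\tau_Z$ is not regular, there is a number $c_Z>0$ such that every mobile
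linear system $\M$ satisfies
$$\mu(\tau_Z\M)=\mu(\M)-c_Z\,e_Z(\M),\qquad e_Z(\tau_Z\M)=-e_Z(\M).$$
\end{corollary}
\begin{proof}
Apply~\eqref{eq:degree} to general members of $\M$ and of $\tau_Z\M$.
\end{proof}

\begin{lemma}\label{lemma:triple}
Let $Z_1,Z_2,Z_3$ be a collinear triple, taken in any order, and put
$e_i=e_{Z_i}$. If $\tau_1$ is not regular, then every mobile linear system $\M$
satisfies
$$e_3(\tau_1\M)=e_1(\M)+e_2(\M).$$
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lemma:action} to $Z_1$, taking for $H$ a general hyperplane
section through the line $L$ that contains the triple. Then
$e_i(D)=\ord_{E_i}\varphi_D$ for all three $i$. Since $\tau_1(E_3)=E_2$, taking
orders along $E_3$ in~\eqref{eq:function} gives
\begin{equation}\label{eq:orders}
e_2(D)=e_3(\tau_{1*}D)+e_1(D)\,e_3(T).
\end{equation}
So we have to show that $e_3(T)=-1$. Put $D=T$ in~\eqref{eq:degree}
and~\eqref{eq:orders}. As $\tau_{1*}T=0$, we get $e_1(T)=1$ and
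$e_2(T)=e_3(T)$. Now restrict $\varphi_T$ to a general fiber of $Y_L\to\PP^2$.
Its zeros and poles lie on the four rational sections $T=\tau_1(E_1)$, $E_1$,
$E_2$ and $E_3$. Therefore $1+e_1(T)+e_2(T)+e_3(T)=0$, that is, $e_3(T)=-1$.
\end{proof}

\section{Regularization}
\label{section:regularization}

We do not need to know exactly which involutions are regular. The following
lemma is enough; for a node its proof follows~\cite[\S 7]{Shramov}.

\begin{lemma}\label{lemma:non-regular}
Let $Z$ be a member of a collinear triple. If $e_Z(\M)>0$ for some mobile
linear system $\M$, then $\tau_Z$ is not regular.
\end{lemma}
\begin{proof}
Let $Z=L$ be a line with two nodes $P_1$ and $P_2$. The involution $\tau_L$
permutes the prime divisors of $Y_L$ and interchanges $E_{P_1}$ with $E_{P_2}$.
If it were regular on $X$, it would preserve the third exceptional divisor
$E_L$. As $E_L$ is a rational section of $\psi$, it would act on $E_L$
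trivially, and so fix every point of $L$. But it would also interchange $P_1$
and $P_2$, a contradiction.

Let $Z=P$ be a node. Choose coordinates $(x:y)=(x_0:\ldots:x_3:y)$ with
$P=(0:1)$, so that $X$ is given by
$$y^2q_2(x)+yq_3(x)+q_4(x)=0.$$
If $q_2$ divides $q_3$, then $X$ contains the cone $q_2=q_4=0$. A general line
of this cone is not contained in a general member of $\M$, and~\eqref{eq:Bezout}
gives $e_P(\M)\le0$. So the irreducible form $q_2$ does not divide $q_3$. Then
$$\tau_P\colon(x:y)\mapsto(q_2x:-q_2y-q_3)$$
contracts the surface $\{q_2=0,\ q_3\ne0,\ y=-q_4/q_3\}$ to the point $P$.
\end{proof}

\section{Pairs of centers}
\label{section:pairs}

In this section $\M$ is a fixed mobile linear system, $D$ is its general
member, $\mu=\mu(\M)$ and $\nu_Z=\nu_Z(\M)$. Whenever a hyperplane section $S$
is chosen, we take $D$ not containing $S$. Let $Z\ne Z'$ be points or lines on
$X$. Call the pair $Z,Z'$ \emph{heavy} if $\nu_Z\ge\mu$ and $\nu_{Z'}\ge\mu$,
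with at least one inequality strict.

\begin{proposition}\label{proposition:pairs}
A heavy pair of centers is contained in a collinear triple.
\end{proposition}

We begin with two lemmas that need only a test curve, as do their counterparts
in~\cite[\S 8]{Shramov}.

\begin{lemma}\label{lemma:two-points}
Let $q$ and $q'$ be singular points of a hyperplane section $S$ such that the
line $\ang{q,q'}$ is not contained in $X$. Then the pair $q,q'$ is not heavy.
\end{lemma}
\begin{proof}
A general plane in $\ang{S}$ through $q$ and $q'$ cuts out a quartic curve that
is singular at both points and has no component in $D$. By~\eqref{eq:Bezout} we
get $4\mu\ge2\nu_q+2\nu_{q'}$.
\end{proof}

\begin{lemma}\label{lemma:cubics}
Let a line $L$ be a center. Let $Z$ be either the only node on $L$, or a line
on $X$ disjoint from $L$. Then the pair $L,Z$ is not heavy.
\end{lemma}
\begin{proof}
We show that $2\nu_L+\nu_Z\le3\mu$. Let $k\le2$ be the number of nodes on $L$.
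By~\eqref{eq:cubic}, for a good cubic $C$ we have on $Y_L$
$$\wt D\cdot\wt C=3\mu-(3-k)\nu_L-\sum\nolimits_{P\in L}\nu_P,$$
where the sum is over the nodes. In the first case it suffices to take a
general $C$.

In the second case take the plane spanned by $L$ and a general point of $Z$.
The cubic $C$ is good. Indeed, by Lemma~\ref{lemma:line} at most one plane
gives $L\subset C$, and the tangent cone of a node does not contain the
hyperplane $\ang{L,Z}$. No component of $C$ lies in the curve
$D\cap\ang{L,Z}$, so $\wt D\cdot\wt C\ge\nu_Z$. Moreover,
$\nu_P\ge\frac12\nu_L$ for a node $P\in L$, because on the exceptional quadric
over $P$ the strict transform of $D$ cuts out a curve of degree $2\nu_P$ with a
point of multiplicity at least $\nu_L$. Hence
$\nu_Z\le3\mu-(3-\frac k2)\nu_L\le3\mu-2\nu_L$.
\end{proof}

In the next two lemmas $\Pi$, $B$ and $S$ are as in
section~\ref{section:auxiliary}. A line in $\Pi$ is called \emph{simple} if it
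is a component of $B$ of multiplicity one. Nothing is assumed about the other
components of $B$.

\begin{lemma}\label{lemma:two-lines}
A pair of simple lines $L,L'$ is not heavy.
\end{lemma}
\begin{proof}
Write $B=L+L'+R$. By Lemma~\ref{lemma:half} every component $C$ of the conic
$R$ satisfies
$$R\cdot C=\deg C-L\cdot C-L'\cdot C\le0$$
on $S$. If the pair is heavy, then the divisor $D|_S-\mu(L+L')\sim\mu R$ is
effective and contains $L$ or $L'$. Both lines meet $R$, which contradicts
Lemma~\ref{lemma:Zariski}.
\end{proof}

\begin{lemma}\label{lemma:line-and-point}
Let $L$ be a simple line, and $q\notin L$ a singular point of $S$. Then the
pair $L,q$ is not heavy.
\end{lemma}
\begin{proof}
Blow up $q$ in $\ang{S}$. Let $\pi\colon S'\to S$ be the induced morphism,
$Q=Q_q$ its exceptional divisor, and $h=\pi^*H-Q$. The strict transform $\Pi'$
of $\Pi$ is ruled by the lines through $q$. It cuts out on $S'$ a divisor of
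class $h$. Viewed on $\Pi'$, this divisor is the total transform of $B$ minus
$2\ell_q$, so it has degree two on the fibers of the ruling. As $L$ is a
section of the ruling, we get
$$h\sim L+M+F_1+\ldots+F_r,$$
where $M\ne L$ is another section and the $F_i$ are fibers, possibly repeated.
Here $h\cdot M=1$ and $h\cdot F_i=0$. Either $r\le2$ and $\pi(M)$ is a curve of
degree $3-r$, or $r=3$ and $M=\ell_q$.

The numbers $a_i=L\cdot F_i$ and $b_i=M\cdot F_i$, computed on $S'$, are
positive. Put
$$R=M+\sum_{i=1}^r\frac{b_i}{a_i+b_i}F_i.$$
This divisor has connected support. From $h\cdot F_i=0$ we get
$(\sum_jF_j)\cdot F_i=-(a_i+b_i)$. Since distinct fibers are disjoint, this
gives $R\cdot F_i=0$. Consequently,
\begin{equation}\label{eq:RM}
R\cdot M=R\cdot(h-L)=1-L\cdot M-\sum_{i=1}^r\frac{1}{a_i^{-1}+b_i^{-1}}.
\end{equation}

Since $q\notin L$, Lemma~\ref{lemma:half} gives $a_i\ge\frac12$ and
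$L\cdot M\ge\frac{3-r}{2}$. For $r\le1$ this already shows that
$R\cdot M\le0$. If $r=2$, then $\pi(M)$ is a line missing $q$, so
$b_i\ge\frac12$ by the same lemma, and~\eqref{eq:RM} is at most
$1-\frac12-2\cdot\frac14=0$. If $r=3$, then $Q=M+\ell_q'$, and the $F_i$ are
disjoint from $\ell_q'$ by Lemma~\ref{lemma:section}(1). So
$b_i=Q\cdot F_i=1$, and~\eqref{eq:RM} is at most $1-3\cdot\frac13=0$. Thus
Lemma~\ref{lemma:Zariski} applies to $R$.

If the pair is heavy, then the divisor
$$\pi^*(D|_S)-\mu(L+Q)\sim\mu(M+F_1+\ldots+F_r)$$
is effective and contains $L$ or $Q$. But each of $L$ and $Q$ has a component
that meets $R$ and is not contained in it. For $L$ this is clear. For $Q$ take
$\ell_q'$ if $r=3$; otherwise $R$ has no exceptional components and $\pi(R)$
passes through $q$. This contradicts Lemma~\ref{lemma:Zariski}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:pairs}]
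If both centers are nodes, then the line through them lies on $X$ by
Lemma~\ref{lemma:two-points}. If they are a line and a node on it, then the
line contains a second node by Lemma~\ref{lemma:cubics}. In both cases the pair
is part of a collinear triple. Two disjoint lines are excluded by
Lemma~\ref{lemma:cubics}.

It remains to exclude two intersecting lines, and a line with a node outside
it. Such a pair spans a plane $\Pi$; let $B$ and $S$ be as above. Replace each
line of the pair that is a multiple component of $B$ by a singular point of $S$
on this line, chosen as in Lemma~\ref{lemma:section}(2). The pair remains
heavy. It now consists of two simple lines, or of a simple line and a singular
point of $S$ outside it, or of two singular points of $S$. In the last case one
of the points lies on a unique component of $B$, and this component misses the
other point, so the line through the two points is not contained in $X$. The
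three possibilities are excluded by Lemmas~\ref{lemma:two-lines},
\ref{lemma:line-and-point} and~\ref{lemma:two-points}, respectively.
\end{proof}

\section{Reduction of relations}
\label{section:reduction}

\begin{proof}[Proof of Theorem~\ref{theorem:relations}]
Let $\mathcal G$ be the abstract group defined by the generators and relations
of the theorem. By section~\ref{section:generators} there is a natural
homomorphism $\mathcal G\to\Bir(X)$. Let $g$ be an element of its kernel. Using
the conjugation relations and Remark~\ref{remark:convention}, write
$$g=ws_n\cdots s_1,$$
where $w\in\Aut(X)$ and each $s_j$ is a non-regular involution $\tau_Z$. Put
$\M_j=s_j\cdots s_1|H|$ for $0\le j\le n$. The systems $\M_0$ and $\M_n$ have
degree~$1$. Choose the expression for $g$ so that the largest degree $\mu$ of
the $\M_j$ is as small as possible and, subject to this, is attained as few
times as possible. If $n=0$, then $g=w=\id$, as required.

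Suppose that $n>0$. Then $\mu>1$, since $s_1$ is not regular. Let $j$ be the
first index with $\mu(\M_j)=\mu$, so that $0<j<n$. Put $\M=\M_j$, and write
$s_j=\tau_1$ and $s_{j+1}=\tau_2$, with centers $Z_1$ and $Z_2$. These centers
are distinct, for otherwise we could cancel $s_{j+1}s_j$. We have
$$\mu(\tau_1\M)=\mu(\M_{j-1})<\mu,\qquad \mu(\tau_2\M)=\mu(\M_{j+1})\le\mu.$$
So $e_1(\M)>0$ and $e_2(\M)\ge0$ by Corollary~\ref{corollary:degree}. By
Proposition~\ref{proposition:pairs} there is a collinear triple $Z_1,Z_2,Z_3$,
and by Lemma~\ref{lemma:triple}
$$e_3(\tau_1\M)=e_3(\tau_2\M)=e_1(\M)+e_2(\M)>0.$$
Hence $\tau_3$ is not regular by Lemma~\ref{lemma:non-regular}. We may
therefore apply Lemma~\ref{lemma:triple} to $\tau_3$, and obtain
$$e_2(\tau_3\tau_1\M)=e_3(\tau_1\M)+e_1(\tau_1\M)=e_2(\M)\ge0.$$
Now Corollary~\ref{corollary:degree} gives
\begin{equation}\label{eq:lower}
\begin{gathered}
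\mu(\tau_2\tau_3\tau_1\M)\le\mu(\tau_3\tau_1\M)<\mu(\tau_1\M)<\mu,\\
\mu(\tau_3\tau_2\M)<\mu(\tau_2\M)\le\mu.
\end{gathered}
\end{equation}

The relation $(\tau_1\tau_2\tau_3)^2=\id$ allows us to replace the subword
$s_{j+1}s_j=\tau_2\tau_1$ by $\tau_3\tau_1\tau_2\tau_3$. In the sequence of
linear systems the segment $\tau_1\M,\ \M,\ \tau_2\M$ then becomes
$$\tau_1\M,\quad\tau_3\tau_1\M,\quad\tau_2\tau_3\tau_1\M,\quad
\tau_3\tau_2\M,\quad\tau_2\M,$$
and the other terms do not change. By~\eqref{eq:lower} one system of degree
$\mu$ has been replaced by three systems of smaller degree. This contradicts
the choice of the expression for $g$.
\end{proof}

\begin{remark}
The proof works over any algebraically closed field of characteristic zero,
with formal coordinates in place of analytic ones. If $X$ is defined over a
subfield $K$, it also shows that every relation between generators defined over
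$K$ follows from those listed relations that involve only such generators.
Indeed, the center $Z_3$ above is defined over $K$ whenever $Z_1$ and $Z_2$
are.
\end{remark}

\end{document}
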